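\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Fourier interpolation with zeta zeros]{Fourier interpolation with zeta zeros:\\ the exact strip and the exact decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

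\begin{document}

\begin{abstract}
Bondarenko, Radchenko, and Seip recovered an even function $f$ from its values at the zeta zeros and the values of $\widehat f$ at $(\log n)/4\pi$, assuming analyticity in $|\im z|<1/2+\eps$ and integrability against $1+|x|$. We prove their formula in every strip $|\im z|<b$ with $b>\Theta-1/2$, where $\Theta$ is the supremum of the real parts of the zeros, for every $f$ with an integrable decreasing majorant. Both conditions are best possible. In particular, the formula holds in arbitrarily thin strips if and only if the Riemann hypothesis is true. We also show that, in the Hardy space of such a strip with weight $(1+|x|)^{2a}$, the samples determine $f$ if and only if $2a+b>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann--Weil explicit formula relates the values of a test function $f$ at the points $z_\rho:=(\rho-1/2)/i$, where $\rho$ runs over the nontrivial zeros of $\zeta(s)$, to the values of
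\[ \widehat f(\xi):=\int_{-\infty}^\infty f(x)e^{-2\pi ix\xi}\,dx \]
at $\pm(\log p^k)/2\pi$. Its customary test functions are analytic in $|y|<1/2+\eps$ and are $O(\br{x}^{-1-\delta})$ there. Throughout, $z=x+iy$ and $\br{x}:=1+|x|$.

Building on the work of Radchenko and Viazovska \cite{RV}, Bondarenko, Radchenko, and Seip found a companion identity that recovers $f$ itself. Put $\xi_n:=(\log n)/4\pi$ and $\gamma:=\im\rho$, and let $m(\rho)$ be the multiplicity of $\rho$. They constructed even entire functions $U_n$ ($n\ge1$) and $V_{\rho,j}$ ($\gamma>0$, $0\le j<m(\rho)$), biorthogonal to the samples $\widehat f(\xi_n)$ and $f^{(j)}(z_\rho)$, with the following property.

\begin{theoremA}[{\cite[Thm.~1.1]{BRS}}]
Let $f$ be even and analytic in $|y|<1/2+\eps$, with $\sup_y\int|f(x+iy)|\br{x}\,dx<\infty$. Then, for $|y|<1/2$,
\begin{equation}\label{eq:main}
f(z)=\sum_{n=1}^\infty\widehat f(\xi_n)U_n(z)+\lim_{T\to\infty}\sum_{0<\gamma\le T}\sum_{j=0}^{m(\rho)-1}f^{(j)}(z_\rho)V_{\rho,j}(z),
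\end{equation}
where $T$ runs through a certain fixed sequence.
\end{theoremA}

This asks for a full power of decay more than the explicit formula does, and for a strip wider than the zeros are believed to occupy. We determine what is really needed. Let $\Theta:=\sup\re\rho$, so that $1/2\le\Theta\le1$, and consider the norm
\[ \|g\|_*:=\sum_{j\ge0}\Big(2^j\int_{2^j\le\br{x}<2^{j+1}}|g(x)|^2dx\Big)^{1/2} \]
of Beurling's algebra \cite{Be}. For $b>0$ and real $a$, we define two spaces of even functions analytic in $|y|<b$:
\begin{align*}
\cB(b)&:\quad \sup_{|y|\le b'}\|f(\cdot+iy)\|_*<\infty\quad\text{for every }b'<b,\\
\cH(b,a)&:\quad \sup_{|y|<b}\int_{-\infty}^\infty|f(x+iy)|^2\br{x}^{2a}dx<\infty.
\end{align*}
The space $\cB(b)$ contains $\cH(b,a)$ for $a>1/2$. It also contains every even analytic $f$ with $|f(z)|\le\psi(|x|)$, where $\psi$ is nonincreasing and integrable. The functions of Theorem~A are $O(1/\br{x})$ in smaller strips, so they lie in $\cH(b,1)$ for some $b>1/2$.

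\begin{theorem}\label{thm:main}
There is a set $\cT\subset(0,\infty)$ of asymptotic density $1$ with the following property. If $b>\Theta-1/2$ and $f$ is in $\cB(b)$, then \eqref{eq:main} holds locally uniformly in $|y|<\min(b,2)$ as $T\to\infty$ in $\cT$. On each compact subset of this strip, the $N$th tail of the first series is $O(N^{-\eta})$ for some $\eta>0$.
\end{theorem}

Neither the width nor the decay can be reduced.

\begin{theorem}\label{thm:sharp}
For every complex $z_0$ outside a countable set, the following holds.
\begin{itemize}
\item[(i)] If $0<b\le\Theta-1/2$, then $\sum\widehat f(\xi_n)U_n(z_0)$ diverges for some $f$ in $\cB(b)$ that decays faster than any power in every closed substrip.
\item[(ii)] Let $b>0$, and let $\psi>0$ be nonincreasing on $[0,\infty)$, with $\psi(2x)\gg\psi(x)$ and $\int_0^\infty\psi=\infty$. Then the same series diverges for some $f$ in $\cH(b,1/2)$ such that $|f(z)|\le\psi(|x|)$ and $\widehat f$ is continuous.
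\end{itemize}
\end{theorem}

The next statement follows at once from these two theorems.

\begin{corollary}
Formula \eqref{eq:main} holds unconditionally, for $|y|\le 1/2$, for all even test functions of the explicit formula described above. It holds on $\RR$ for every even function that is analytic and $O(\br{x}^{-2})$ in some strip about $\RR$ if and only if the Riemann hypothesis is true.
\end{corollary}

The recent preprint \cite{OA} gives $\Theta\le7/8$, which makes every $b>3/8$ admissible. Our proofs do not use that result.

The samples may determine $f$ even when the formula fails. The threshold for this is different, and it allows decay to be traded for width. We say that $f$ \emph{vanishes at the zeta zeros} if it has a zero of order at least $m(\rho)$ at every $z_\rho$.

\begin{theorem}\label{thm:unique}
{\rm(i)} Let $b>\Theta-1/2$ and $2a+b>1$. If $f$ in $\cH(b,a)$ vanishes at the zeta zeros, then $f$ is integrable on $\RR$. If also $\widehat f(\xi_n)=0$ for all $n\ge1$, then $f\equiv0$.

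{\rm(ii)} There is an even entire function $f\not\equiv0$, belonging to every $\cH(b,a)$ with $2a+b\le1$, that vanishes at the zeta zeros and has a continuous Fourier transform with $\widehat f(\xi_n)=0$ for all $n\ge1$.
\end{theorem}

Thus, for $b>\Theta-1/2$ and among functions with continuous Fourier transform, the formula holds on $\cH(b,a)$ exactly when $a>1/2$, and uniqueness holds exactly when $a>(1-b)/2$. For uniqueness one need not even assume analyticity.

\begin{corollary}\label{cor:real}
Let $f$ be even on $\RR$, with $\int|f(x)|^2\br{x}^{1+\delta}dx<\infty$ for some $\delta>0$, and suppose that $\widehat f(\xi_n)=0$ for all $n\ge1$. Then $f$ agrees almost everywhere with a function analytic in $|y|<1$. If this function vanishes at the zeta zeros, it is identically zero.
\end{corollary}

We know of no earlier relaxation of the hypotheses of Theorem~A. The corresponding question for the nodes $\sqrt n$ of \cite{RV} has received more attention; see \cite[Thm.~7.1]{BRS} and the work of Cassese and Ramos \cite{CR}. For those nodes, Bondarenko and Seip \cite{BS} recently constructed a nonzero continuous function whose samples all vanish. Theorem~\ref{thm:unique}(ii) is in the same spirit, but its proof is different.

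We use the kernel and the contour integral of \cite{BRS}. There the kernel is estimated pointwise on a line to the right of the critical strip. We estimate it in mean square, up to the rightmost zeros. This becomes possible once the bound $x\log^2x$ of \cite[Prop.~6.4]{BRS}, for the sum of the squares of the underlying Fourier coefficients, is lowered to $x^{1/2+\eps}$. A related refinement of the estimates of \cite{BRS}, for the basis functions of \cite{RV} on average over their argument, is due to Berghaus, Bondarenko, Radchenko, Seip, and Sun \cite[Thm.~1.3]{BBRSS}.

We do not decide whether $T$ may tend to infinity without restriction. Nor do we decide whether \eqref{eq:main} holds for all even Schwartz functions. As shown in Section~\ref{sec:formula}, the latter would imply both the Riemann hypothesis and the boundedness of $m(\rho)$.

\subsection*{Outline of the paper}
Section~\ref{sec:kernel} recalls the kernel and establishes its mean value properties. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:formula}, and the two halves of Theorem~\ref{thm:unique} in Sections~\ref{sec:unique} and~\ref{sec:non}. The coefficient bound is the only step in which we work with the theta group, and its proof is deferred to Section~\ref{sec:coeff}.

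\section{Mean values of the Dirichlet series kernel}\label{sec:kernel}

\subsection{Notation and classical tools}
We write $w=\sigma+it$, $\Gamma_\RR(w):=\pi^{-w/2}\Gamma(w/2)$, $\zeta^*:=\Gamma_\RR\zeta$, and $\int_{(c)}$ for the upward integral over $\sigma=c$. With $f$ we always associate $F(w):=f((w-1/2)/i)$, so that $F(1-w)=F(w)$. The letter $\eps$ denotes an arbitrarily small positive number. For $T\ge1$ put
\[ \|A\|_{\sigma,T}:=\Big(\frac1T\int_{-T}^T|A(\sigma+it)|^2dt\Big)^{1/2}. \]
We use the Montgomery--Vaughan inequality \cite{MV}
\begin{equation}\label{eq:MV}
\int_I\Big|\sum a_nn^{-it}\Big|^2dt\ll\sum|a_n|^2(|I|+n)
\end{equation}
for intervals $I$, and Littlewood's bound
\begin{equation}\label{eq:Lit}
1/\zeta(w)\ll_{\delta,\eps}\br{t}^\eps,\qquad\sigma\ge\Theta+\delta.
\end{equation}
The latter is proved in \cite[\S14.2]{T} for $\Theta=1/2$, and the proof is the same in general. From \cite[Ch.~VII]{T} we take $\int_1^T|\zeta(1/2+it)|^4dt\ll T\log^4T$ and $\int_1^T|\zeta(\sigma+it)|^2dt\ll T\log T$, for $T\ge2$ and uniformly for $\sigma\ge1/2$. By the \emph{three lines theorem} we mean the convexity of $\log\int|A(\sigma+it)|^2dt$ when $A$ is analytic and polynomially bounded in a closed vertical strip and square integrable on its edges. The \emph{mean value inequality} is the one for subharmonic functions on discs.

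\subsection{The kernel}
Let $G(\tau,s)=\sum_{n\ge0}\alpha_n(s)e^{\pi in\tau}$, $\im\tau>0$, be the function $F^-_{1/2}(\tau,s/2)$ of \cite[\S3.4]{BRS}. Its coefficients are entire in $s$, and
\begin{equation}\label{eq:G}
G(\tau,s)+(\tau/i)^{-1/2}G(-1/\tau,s)=\Psi(\tau):=(\tau/i)^{-s/2}+(\tau/i)^{(s-1)/2}.
\end{equation}
By \cite[Prop.~6.1]{BRS}, we have, uniformly for $s$ in compact sets,
\begin{equation}\label{eq:Gbd}
G(\tau,s)\ll1\qquad\text{when }|\re\tau|\le1,\ |\tau|\ge1.
\end{equation}
The series $L(w,s):=\sum_{n\ge1}\alpha_n(s)n^{-w/2}$ is continued to $\CC$ by the identity \cite[\S4.1]{BRS}
\begin{multline}\label{eq:L}
\Gamma_\RR(w)L(w,s)=\frac2{w-s}+\frac2{w-1+s}-\frac{2\alpha_0(s)}w-\frac{2\alpha_0(s)}{w-1}\\
+\int_1^\infty\big(G(iv,s)-\alpha_0(s)\big)\big(v^{w/2}-v^{(1-w)/2}\big)\frac{dv}v .
\end{multline}
The right-hand side changes sign under $w\mapsto1-w$. Hence the kernel
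\[ Z(w,s):=\frac{L(w,s)}{\zeta(w)}=\sum_{n\ge1}\beta_n(s)n^{-w/2},\qquad\beta_n:=\sum_{d^2\mid n}\mu(d)\alpha_{n/d^2}, \]
satisfies $Z(1-w,s)=-Z(w,s)$. Its poles are among $s$, $1-s$, and the nontrivial zeros. Call $s$ \emph{regular} if it is not $0$, $1/2$, $1$, or a nontrivial zero. For such $s$ the residues at $s$ and $1-s$ both equal $2/\zeta^*(s)$. With $s=1/2+iz$, the functions of Theorem~A are \cite[\S\S4.2--4.3]{BRS}
\begin{equation}\label{eq:UV}
U_n(z)=\frac{\zeta^*(s)\beta_n(s)}{4\pi n^{1/4}},\qquad
V_{\rho,j}(z)=-\frac{\zeta^*(s)}2\Res_{w=\rho}\frac{(w-\rho)^j}{i^jj!}Z(w,s),
\end{equation}
the sign of $V_{\rho,j}$ being the one forced by biorthogonality.

In the rest of this section, $\lambda\ge3/2$, $\Omega$ is a compact subset of the strip $1-\lambda\le\re s\le\lambda$, and estimates are uniform for $s$ in $\Omega$. The following bound is proved in Section~\ref{sec:coeff}.

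\begin{proposition}\label{prop:coeff}
For $x\ge1$ we have $\sum_{n\le x}|\alpha_n(s)|^2\ll x^{\lambda-1+\eps}$.
\end{proposition}

In particular, $L$ converges absolutely for $\sigma>\lambda$. By \eqref{eq:L} and the Phragm\'en--Lindel\"of principle, it then grows at most polynomially in vertical strips.

\subsection{Mean square estimates}
We first apply Ramachandra's reflection method \cite{Ra}.

\begin{lemma}\label{lem:mean}
Fix $B\ge1$. For $1/2\le\sigma\le B$ and large $T$,
\[ \int_{T\le|t|\le2T}|L(\sigma+it,s)|^2dt\ll T^\eps(T+T^{\lambda-\sigma}). \]
\end{lemma}

\begin{proof}
Let $R:=B+\lambda+1$. By Cauchy's formula,
\[ L(w,s)=\frac1{2\pi i}\oint L(w+u,s)\,T^{u/2}e^{u^2}\frac{du}u, \]
where the contour bounds the rectangle $|\re u|\le R$, $|\im u|\le T/2$. On the right side we insert the Dirichlet series. On the left side we insert
\[ L(w+u,s)=-\frac{\Gamma_\RR(1-w-u)}{\Gamma_\RR(w+u)}\sum_{n\ge1}\alpha_nn^{-(1-w-u)/2}, \]
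in which the gamma quotient has modulus $\asymp T^{1/2-\sigma-\re u}$. We move the terms with $n\le T$ to $\re u=\eps$ and $\re u=-\eps$, respectively. All horizontal segments contribute $O(1)$, owing to the factor $e^{u^2}$. By Minkowski's inequality and \eqref{eq:MV}, the integrals of the squares of the four remaining pieces are bounded by constants times
\begin{gather*}
T^{1+\eps}\sum_{n\le T}|\alpha_n|^2n^{-\sigma},\qquad T^R\sum_{n>T}|\alpha_n|^2n^{1-\sigma-R},\\
T^{2-2\sigma+\eps}\sum_{n\le T}|\alpha_n|^2n^{\sigma-1},\qquad T^{1-2\sigma+R}\sum_{n>T}|\alpha_n|^2n^{\sigma-R}.
\end{gather*}
Each is $O(T^{2\eps}(T+T^{\lambda-\sigma}))$ by Proposition~\ref{prop:coeff}; for the third we use $\lambda+\sigma\ge2$.
\end{proof}

The next lemma is a relative of Carlson's mean value theorem. What matters for us is its uniformity in $T$.

\begin{lemma}\label{lem:partial}
Suppose that $A(w)=\sum a_nn^{-w/2}$ extends analytically to $\sigma>\sigma_0$. Suppose also that, locally uniformly for $\sigma>\sigma_0$, we have $\sum|a_n|^2n^{-\sigma}\ll1$ and $\|A\|_{\sigma,T}\ll T^\eps$. Let $A_N$ be the $N$th partial sum. Then for each $c>\sigma_0$ there is an $\eta>0$, depending only on $c-\sigma_0$, such that
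\[ \sup_{T\ge1}\|A-A_N\|_{c,T}\ll N^{-\eta}. \]
Consequently, $\int|g(t)(A-A_N)(c+it)|\,dt\ll N^{-\eta}\|g\|_*$ for every $g$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1/4$ with $c_1:=c-6\eta>\sigma_0$. For large $R$,
\[ A_N(w)=\frac1{2\pi i}\int_{(R)}A(w+2u)k_N(u)\,du,\qquad k_N(u):=\frac{(N+1)^{u+1}-N^{u+1}}{u(u+1)}. \]
The mean value inequality gives $A(w)\ll\br{t}^{1/2+\eps}$, so for $\sigma=c$ we may move the contour to $\re u=-3\eta$. The pole at $0$ contributes $A(w)$. On the new line,
\[ k_N(u)\ll N^{-3\eta}\min(|u|^{-1},N|u|^{-2})\le N^{-2\eta}|u|^{-1-\eta}. \]
By the Cauchy--Schwarz inequality,
\[ |(A-A_N)(c+it)|^2\ll N^{-4\eta}\int_{-\infty}^\infty|A(c_1+iv)|^2\br{v-t}^{-1-\eta}dv. \]
The integral of $\br{v-t}^{-1-\eta}$ over $|t|\le T$ is $O(1)$ for $|v|\le2T$ and $O(T|v|^{-1-\eta})$ otherwise. Hence $\|A-A_N\|_{c,T}\ll N^{-2\eta}T^\eps$, which settles the case $T\le N$.

If $T>N$, we apply that case to $N':=\lceil T\rceil$ and note that, by \eqref{eq:MV},
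\[ \|A_{N'}-A_N\|_{c,T}^2\ll\sum_{n>N}|a_n|^2n^{-c}\ll N^{-6\eta}. \]
The last assertion follows from the Cauchy--Schwarz inequality on dyadic intervals.
\end{proof}

\subsection{The choice of heights}

\begin{lemma}\label{lem:heights}
There is a set $\cT$ of density $1$, containing no ordinate $\gamma$, such that for all $\lambda$, $\Omega$, $B$, and $\eps$,
\[ Z(\sigma\pm iT,s)\ll T^{(\lambda-3/2)/2+\eps} \]
for $|\sigma-1/2|\le B$, $s$ in $\Omega$, and large $T$ in $\cT$.
\end{lemma}

\begin{proof}
Given countably many sets of density $0$, there is a set of density $1$ meeting each of them in a bounded set. Countably many choices of the parameters suffice, so we may fix them and discard a set of $T$ of density $0$. By the functional equation we may assume $\sigma\ge1/2$.

The functional equation also extends Lemma~\ref{lem:mean} to $\sigma\ge1/2-O(1/\log T)$. We apply that lemma with $\lambda+\eps$ in place of $\lambda$, and the mean value inequality in $w$ and $s$ with radii $1/\log X$ and $\eps$. This gives
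\[ \int_X^{2X}\sup_{\sigma,s}|L(\sigma\pm it,s)|^2dt\ll X^{\lambda-1/2+2\eps}. \]
So $\sup_{\sigma,s}|L|\le t^{(\lambda-3/2)/2+2\eps}$ outside a set of density $0$.

It remains to show that the set of $t$ with $\min_{1/2\le\sigma\le2}|\zeta(\sigma+it)|<t^{-\eps}$ has density $0$. Fix a small $\delta>0$ and, following Bohr and Landau, put $P(w):=\prod_{p\le Y}(1-p^{-w})$. By Carlson's theorem,
\[ \limsup_{X\to\infty}\frac1X\int_X^{2X}\int_{(1+\delta)/2}^3|\zeta(w)P(w)-1|^2d\sigma\,dt\ll\sum_{n>Y}n^{-1-\delta}. \]
Take $Y$ large. By the mean value inequality, outside a set of $t$ of upper density at most $\delta$ we have $|\zeta P-1|\le1/2$, and hence $|\zeta|\gg_\delta1$, for $1/2+\delta\le\sigma\le2$. For $1/2\le\sigma\le1/2+\delta$ we integrate the formula $\zeta'/\zeta(w)=\sum_{|t-\gamma|\le1}(w-\rho)^{-1}+O(\log t)$ of \cite[Thm.~9.6(A)]{T} and get
\[ \log\Big|\frac{\zeta(1/2+\delta+it)}{\zeta(\sigma+it)}\Big|\le\sum_{|t-\gamma|\le1}\log\Big(1+\frac\delta{|t-\gamma|}\Big)+O(\delta\log t). \]
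The mean of the right-hand side over $[X,2X]$ is $O(\delta\log(1/\delta)\log X)$. Our set therefore has upper density $O(\eps^{-1}\delta\log(1/\delta))$, and we let $\delta\to0$.
\end{proof}

\section{The interpolation formula and its sharpness}\label{sec:formula}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Omega$ be a compact set of regular points in the strip $|\re s-1/2|<\min(b,2)$. It suffices to treat $s=1/2+iz$ in such a set, since the other points are isolated and are covered by the maximum principle. Put
\[ \sigma_0:=\max\big(\Theta,\ \tfrac12+\max_\Omega|\re s-\tfrac12|\big),\qquad\lambda:=\max(3/2,\sigma_0), \]
and choose $c$ with $\sigma_0<c<1/2+b$. Note that $\lambda-1\le\sigma_0$ and $\lambda<5/2$.

For $\sigma>\sigma_0$, the divisor bound and Proposition~\ref{prop:coeff} give
\[ \sum_n|\beta_n|^2n^{-\sigma}\ll\sum_dd^{-2\sigma+2\eps}\sum_{n\ge1}|\alpha_n|^2n^{-\sigma+\eps}\ll1, \]
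while Lemma~\ref{lem:mean} and \eqref{eq:Lit} give $\|Z\|_{\sigma,T}\ll T^\eps$. Thus Lemma~\ref{lem:partial} applies to $Z$, uniformly on $\Omega$.

By the mean value inequality, $F(w)\ll\br{t}^{-1/2}$ for $1-c\le\sigma\le c$. Moving the contour to the critical line, we find that $\int_{(c)}F(w)n^{-w/2}dw=in^{-1/4}\widehat f(\xi_n)$. Lemma~\ref{lem:partial} and \eqref{eq:UV} now yield
\begin{equation}\label{eq:first}
\frac{\zeta^*(s)}{4\pi i}\int_{(c)}F(w)Z(w,s)\,dw=\sum_{n\le N}\widehat f(\xi_n)U_n(z)+O(N^{-\eta}),
\end{equation}
with an absolutely convergent integral.

Next we integrate $FZ$ around the rectangle $1-c\le\sigma\le c$, $|t|\le T$, with $T$ in $\cT$. As $FZ$ is odd under $w\mapsto1-w$, the two vertical sides contribute equally, and so do the poles at $\rho$ and $1-\rho$. By Lemma~\ref{lem:heights}, the horizontal sides contribute $O(T^{(\lambda-5/2)/2+\eps})=o(1)$. The left-hand side of \eqref{eq:first} therefore equals
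\[ F(s)+\frac{\zeta^*(s)}2\sum_{0<\gamma\le T}\Res_{w=\rho}FZ+o(1)
=f(z)-\sum_{0<\gamma\le T}\sum_{j<m(\rho)}f^{(j)}(z_\rho)V_{\rho,j}(z)+o(1). \]
This proves the theorem. \qed

\begin{remark}
The restriction $|y|<2$ was used only on the horizontal sides. If $f(z)\ll\br{x}^{-A}$ with $A\ge1/2$, the same proof works for $|y|<\min(b,1+2A)$. For general $f$ in $\cB(b)$, apply this to $f(z)e^{-\delta z^2}$ and let $\delta\to0$ in the integral in \eqref{eq:first}. It follows that \eqref{eq:main} holds throughout $|y|<b$ if the sum over the zeros is evaluated by this Gaussian summation.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We exclude the zeros of the functions $U_n$ and $V_{\rho,m(\rho)-1}$, and the points $z_0$ for which $s=1/2+iz_0$ is not regular. By biorthogonality none of these functions vanishes identically, so the excluded set is countable. By \eqref{eq:UV}, $Z(\cdot,s)$ now has a pole of exact order $m(\rho)$ at each $\rho$.

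(i) The even analytic functions in $|y|<b$ for which all the seminorms $\sup_{|y|\le b'}\br{x}^l|f(z)|$, $b'<b$, are finite form a Fr\'echet space. Suppose that the series converges for all of them. By the Banach--Steinhaus theorem, its sum is a continuous functional. Its value at $e^{-z^2}\cos vz$ is therefore $O(e^{b'v})$ for $v\ge0$, with some $0<b'<b$. This value is a nonzero constant times $S(v)+S(-v)$, where
\[ S(v):=\sum_{n\ge1}\beta_n(s)n^{-1/4}\exp\big(-\tfrac14(v-\tfrac12\log n)^2\big). \]
For $v\ge0$ we trivially have $S(-v)\ll e^{-v^2/4}$, and so $S(v)\ll e^{b'v}$. For large $\sigma$, termwise integration gives
\begin{equation}\label{eq:laplace}
\int_{-\infty}^\infty S(v)e^{-(w-1/2)v}dv=2\sqrt\pi\,e^{(w-1/2)^2}Z(w,s).
\end{equation}
The left-hand side is analytic for $\sigma>1/2+b'$. Hence $\Theta\le1/2+b'<1/2+b$, a contradiction.

(ii) Since $\sum2^j\psi(2^j)=\infty$, the Abel--Dini theorem provides numbers $0<\delta_j\le2^j\psi(2^j)$ with $\sum\delta_j=\infty$ and $\sum\delta_j^2<\infty$. Let $\varphi(z):=z^2e^{-z^2}$ and
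\[ g(z):=\sum_{J\le j\le J'}\delta_j2^{-j}\varphi(2^{-j}z),\qquad 0\le J\le J'. \]
In $|y|\le b$ we have $\varphi(2^{-j}z)\ll_l\min\big((2^{-j}\br{x})^2,(2^{-j}\br{x})^{-l}\big)$ for every $l$. As $\psi$ is nonincreasing and $\psi(2x)\gg\psi(x)$, this gives $g(z)\ll\psi(|x|)$. It also gives $g(z)\ll2^{-k}\sum_j\delta_j2^{-|j-k|}$ for $\br{x}\asymp2^k$, so $g$ has norm $O(1)$ in $\cH(b,1/2)$. Both bounds are uniform in $J$ and $J'$.

The transform $\widehat g(\xi)=\sum\delta_j\widehat\varphi(2^j\xi)$ tends to $0$ as $J\to\infty$, uniformly in $J'$ and in $\xi$ outside any given neighborhood of $0$. For fixed $J$, however, $\widehat g(0)\to\infty$ as $J'\to\infty$. We may thus choose such functions $g_n$ successively so that the series
\[ f(z):=\sum_{n\ge2}2^{-n}g_n(z)\cos2\pi\xi_nz \]
has two properties. The transform of its $n$th term is at most $2^{-n}$ in modulus on $|\xi|\le\xi_{n-1}$, and the transform of its $n$th partial sum exceeds $1+|U_n(z_0)|^{-1}$ at $\xi_n$. Since $|\cos2\pi\xi_nz|\le n^{b/2}$, the series converges in $\cH(b,1/2)$ and $f(z)\ll\psi(|x|)$. Moreover, $\widehat f$ is continuous and $|\widehat f(\xi_n)U_n(z_0)|\ge1$ for $n\ge2$. A small multiple of $f$ is as required. \qed

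\begin{remark}
Suppose that the first series in \eqref{eq:main} converges at such a point $z_0$ for all even Schwartz functions. The proof of (i) then gives $S(v)\ll\br{v}^C$ for some $C$. By \eqref{eq:laplace}, the Riemann hypothesis holds and $m(\rho)\le C+1$ for every $\rho$.
\end{remark}

\section{Uniqueness when $2a+b>1$}\label{sec:unique}

We will divide $F$ by $\zeta$, which improves its decay, and then pass the vanishing of the samples on to the quotient by M\"obius inversion.

\subsection{Approximation of $1/\zeta$}
Fix a smooth function $0\le\omega\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Mellin transform $\widetilde\omega(u)=\int_0^\infty\omega(x)x^{u-1}dx$ has a single pole, at $0$ with residue $1$, and decays rapidly in vertical strips. For $D\ge1$ put $M_D(w):=\sum_d\mu(d)\omega(d/D)d^{-w}$. The fourth moment of $\zeta$, together with \eqref{eq:MV} applied to $M_D^2$, gives
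\begin{equation}\label{eq:moll}
\|1-\zeta M_D\|_{1/2,T}\ll(DT)^\eps(1+D^2/T)^{1/4}.
\end{equation}

\begin{lemma}\label{lem:moll}
For $c>\Theta$ and $\eps>0$ there is an $\eta>0$ such that, for all $D,T\ge1$,
\[ \|1/\zeta-M_D\|_{c,T}\ll D^{-\eta}T^\eps\min(D,\sqrt T)^{1/2-c}. \]
\end{lemma}

\begin{proof}
Suppose first that $D\le2\sqrt T$, in which case $D^{-\eta}$ can be absorbed in $T^\eps$. We argue as in the classical zero density theorems \cite[Ch.~IX]{T}. Put
\[ E(w):=(1-\zeta(w)M_D(w))\frac{w-1}{w+1}e^{(w/T)^2}. \]
The bound $\int|E(\sigma+it)|^2dt\ll T^{1+\eps}D^{1-2\sigma}$ holds for $\sigma=1/2$ by \eqref{eq:moll}. It holds for $\sigma=c+1$ by \eqref{eq:MV}, because the coefficients of $1-\zeta M_D$ vanish for $n\le D$ and are bounded by the divisor function. By the three lines theorem it holds for $\sigma=c$, and \eqref{eq:Lit} finishes this case.

Now let $D>2\sqrt T$, and put $R:=1/\zeta-M_{\sqrt T}$. Termwise integration gives
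\[ \frac1{2\pi i}\int_{(2)}R(w+u)\widetilde\omega(u)D^udu=M_D(w)-M_{\sqrt T}(w). \]
For $\sigma=c$ and $0<\eta<c-\Theta$, moving the contour yields
\[ \frac1{\zeta(w)}-M_D(w)=-\frac1{2\pi i}\int_{(-\eta)}R(w+u)\widetilde\omega(u)D^udu. \]
If $u=-\eta+iv$, the first case shows that
\[ \|R(\cdot+u)\|_{c,T}\le\br{v}^{1/2}\|R\|_{c-\eta,T\br{v}}\ll\br{v}^{1/2+\eta}T^{2\eta+(1/2-c)/2}. \]
We conclude by Minkowski's inequality, taking $\eta\le\eps/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}(i)}
After decreasing $b$ and $a$, we may assume that $f$ lies in $\cH(b'',a)$ for some $b''>b>\Theta-1/2$, and that $2a+b=1+5\delta$ with $0<\delta<\min(b,1/2)$. Put $c:=1/2+b$, $c_1:=1/2+\delta$, and $\Phi:=F/\zeta$. Sums over $T$ will run over the powers of $2$.

\subsubsection*{Decay of $\Phi$}
Let $r(w):=\prod_{1\le k\le c}(w+2k)/(w+2c)$, a factor that compensates for the trivial zeros. Then $r\Phi$ is analytic in $1-c\le\sigma\le c$. By \eqref{eq:Lit} and the functional equation of $\zeta$,
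\[ r\Phi\ll|F|\br{t}^{\delta}\quad\text{on }\sigma=c,\qquad r\Phi\ll|F|\br{t}^{\delta-b}\quad\text{on }\sigma=1-c. \]
The function $F$ is polynomially bounded, and so is $1/\zeta$ on some horizontal segment in each unit range of large heights \cite[Thm.~9.7]{T}. By the maximum principle, $r\Phi$ is polynomially bounded in the strip. There, the analytic function
\[ W(w):=\big(c^2-(w-1/2)^2\big)^{(a-\delta)/2+(c-w)/4} \]
has modulus $\asymp\br{t}^{a-\delta+(c-\sigma)/2}$, because the base has positive real part and argument $O(1/\br{t})$. Thus $r\Phi W$ is square integrable on both edges. The three lines theorem gives $\int|\Phi(\sigma+it)|^2\br{t}^{1+2\delta}dt\ll1$ for $1/2\le\sigma\le c_1$. For these $\sigma$ and any function $A$, it follows that
\begin{equation}\label{eq:Phi}
\|\Phi(\sigma+i\,\cdot)\|_*\ll1,\qquad\int_{-\infty}^\infty|(\Phi A)(\sigma+it)|\,dt\ll\sum_TT^{-\delta}\|A\|_{\sigma,T}.
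\end{equation}
Taking $A=\zeta$, we see that the integrals of $|F|$ over these lines are bounded. In particular, $f$ is integrable on $\RR$.

\subsubsection*{M\"obius inversion}
Assume now that all $\widehat f(\xi_n)$ vanish, and fix $n$. The integral $\int_{(1/2)}FM_Dn^{-w/2}dw$ is a finite combination of the numbers $\widehat f(\xi_{d^2n})$, so it is zero. With $e_D(w):=\exp((w-1/2)^2/D^4)$, Cauchy's theorem therefore gives
\begin{multline*}
\int_{(1/2)}\Phi\,n^{-w/2}dw=\int_{(1/2)}\Phi\,(1-\zeta M_D)(1-e_D)\,n^{-w/2}dw\\
+\int_{(c)}F\,(1/\zeta-M_D)\,e_D\,n^{-w/2}dw.
\end{multline*}
By \eqref{eq:moll} and \eqref{eq:Phi}, the first term on the right is
\[ \ll\sum_TT^{-\delta}(DT)^\eps(1+D^2/T)^{1/4}\min(1,T^2/D^4)\ll D^{-2\delta+3\eps}. \]
For $\sigma=c$ and $\br{t}\asymp T$, we have $e_D\ll\min(1,D/\sqrt T)^b$. By Lemma~\ref{lem:moll}, the second term is
\[ \ll D^{-\eta}\sum_TT^{1/2-a-b/2+\eps}\ll D^{-\eta}. \]
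Letting $D\to\infty$ and moving the contour, we obtain
\begin{equation}\label{eq:vanish}
\int_{(c_1)}\Phi(w)n^{-w/2}dw=0,\qquad n\ge1.
\end{equation}

\subsubsection*{Conclusion}
Let $s$ be a regular point on the critical line, and let $\kappa$ be the residue of $L(\cdot,s)$ at $1$. Then $L-\kappa\zeta$ is a Dirichlet series in $n^{-w/2}$ that is analytic for $\sigma>1/2$. It satisfies the hypotheses of Lemma~\ref{lem:partial} with $\sigma_0=1/2$, by Proposition~\ref{prop:coeff} and Lemma~\ref{lem:mean} with $\lambda=3/2$. Hence \eqref{eq:vanish} implies $\int_{(c_1)}\Phi(L-\kappa\zeta)\,dw=0$. Since $\int_{(c_1)}\Phi\zeta\,dw=i\widehat f(0)=0$, we get $\int_{(c_1)}FZ\,dw=0$.

The function $FZ=\Phi L$ is odd under $w\mapsto1-w$, and its only poles are at $s$ and $1-s$. By \eqref{eq:Phi} and Lemma~\ref{lem:mean}, it is integrable with respect to area on $|\sigma-1/2|\le\delta$, $|t|\ge T_0$, for large $T_0$. Its integrals across this strip at heights $\pm T$ thus tend to $0$ along some sequence. The residue theorem now gives $F(s)/\zeta^*(s)=0$. As $s$ was arbitrary, $F\equiv0$. \qed

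\subsection{Proof of Corollary~\ref{cor:real}}
As in the work of Kulikov, Nazarov, and Sodin \cite{KNS}, we convert closely spaced zeros into decay by a Poincar\'e inequality. We may assume $\delta<1$. The function $\widehat f$ is even and lies in the Sobolev space $H^{(1+\delta)/2}(\RR)$. It vanishes at the endpoints of $I=[\xi_n,\xi_{n+1}]$, so the Sobolev embedding and scaling give
\[ |I|^{-1-\delta}\int_I|\widehat f|^2\ll\int_I\int_I\frac{|\widehat f(u)-\widehat f(v)|^2}{|u-v|^{2+\delta}}\,du\,dv. \]
Since $|I|\asymp e^{-4\pi\xi_n}$, summation over $n$ shows that $\int|\widehat f(\xi)|^2e^{4\pi(1+\delta)|\xi|}d\xi<\infty$. Thus $f$ is in $\cH(1+\delta,0)$, and Theorem~\ref{thm:unique}(i) applies. \qed

\section{Nonuniqueness when $2a+b\le1$}\label{sec:non}

Let $\mathcal X$ be the space of entire functions $F(w)=F(1-w)$ that decay rapidly in vertical strips and vanish to order at least $m(\rho)$ at every $\rho$. For $x>0$ and integers $N\ge1$, put
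\begin{gather*}
\check F(x):=\frac1{2\pi i}\int_{(2)}F(w)x^{-w}dw=\frac1{2\pi\sqrt x}\,\widehat f\Big(\frac{\log x}{2\pi}\Big),\\
p_N(F)^2:=\sup_{1/N\le b\le N}\int_{-\infty}^\infty|F(1/2+b+it)|^2\br{t}^{1-b}dt.
\end{gather*}
We show that one value of $\check F$ can be changed at arbitrarily small cost in $p_N$.

\subsection{Peak functions}

\begin{lemma}\label{lem:twist}
Let $A(t)=\sum_{k\le2K}a_kk^{it}$ with $|a_k|\le1$ and $K\ge2$. If $U\ge K^2$ and $1/N\le\sigma-1/2\le N$, then
\[ \int_{1\le|t|\le U}|\zeta(\sigma+it)A(t)|^2dt\ll_NUK. \]
\end{lemma}

\begin{proof}
Let $X:=\sqrt U$ and $\zeta_X(w):=\sum_n\omega(n/X)n^{-w}$. By Mellin inversion,
\[ \zeta_X(w)-\zeta(w)=\widetilde\omega(1-w)X^{1-w}+\frac1{2\pi i}\int_{(1/2-\sigma)}\zeta(w+u)\widetilde\omega(u)X^udu. \]
The fourth moment of $\zeta$ gives $\int_{1\le|t|\le U}|\zeta-\zeta_X|^4dt\ll U^{1-2/N}\log^4U$, and \eqref{eq:MV} gives $\int_{-U}^U|A|^4dt\ll UK^2\log^3U$. So $\zeta-\zeta_X$ contributes $O(UK)$.

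The Dirichlet polynomial $\zeta_X\overline A$ has length at most $4U$. If $n=du$ and $n'=dv$ with $(u,v)=1$, the equation $nk=n'k'$ has at most $2K/\sqrt{uv}$ solutions with $k,k'\le2K$. By \eqref{eq:MV},
\[ \int_{-U}^U|\zeta_XA|^2dt\ll UK\sum_{d,u,v}d^{-2\sigma}(uv)^{-\sigma-1/2}\ll_NUK.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:peak}
For each $N$ there is a constant $C_N$ with the following property. Given $x_0$ in $[1,N]$ and $\eps>0$, there is a $Q$ in $\mathcal X$ such that $p_N(Q)\le\eps$, $|\check Q(x_0)-1|\le\eps$, and, for $1\le x\le N$,
\[ |\check Q(x)|\le C_N,\qquad\quad|\check Q(x)|\le\eps\quad\text{if }|x-x_0|\ge\eps. \]
\end{lemma}

\begin{proof}
Let $l:=N+2$. Fix $\varphi$ in $C_c^\infty(-1,1)$ with $\varphi(0)=1$ and $\int\varphi(v)v^jdv=0$ for $0\le j<l$. Let $P>2N^2$, and call a positive integer \emph{rough} if it has no prime factor $\le P$. Let $\cK$ be the set of rough integers in $[K,2K]$. For $K$ large in terms of $P$, we have $|\cK|\gg K/\log P$.

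Put $T:=8N^2K^2$ and $\phi(x):=\varphi(T(x-1))$. The Mellin transform $\widetilde\phi$ is entire, decays rapidly in vertical strips, and vanishes at $1$. Taylor's formula and integration by parts give
\begin{equation}\label{eq:phi}
\widetilde\phi(w)\ll_NT^{-1}\min\big(\br{t}/T,\,T/\br{t}\big)^l,\qquad|\sigma|\le N+1.
\end{equation}
Define the entire function
\[ R_K(w):=x_0^w\,\widetilde\phi(w)\,\zeta(w)\prod_{p\le P}(1-p^{-w})\cdot\frac1{|\cK|}\sum_{k\in\cK}k^w. \]
Then $Q_K(w):=R_K(w)+R_K(1-w)$ is in $\mathcal X$. We take for $Q$ the average of $Q_K$ over $K=2^iK_0$, $1\le i\le J$, divided by $2$ if $x_0=1$. The parameters $P$, $K_0$, and $J$ will be chosen large, in this order.

\emph{The values of $\check Q$.} We have
\[ \check R_K(x)=\frac1{|\cK|}\sum_{k\in\cK}\ \sum_{n\text{ rough}}\phi\Big(\frac{nx}{kx_0}\Big). \]
Let $1/N\le x\le N$. A nonzero term has $|n/k-x_0/x|<N^2/T=1/(8K^2)$. Distinct fractions with denominators at most $2K$ differ by at least $1/(4K^2)$, so all nonzero terms have the same ratio $n/k=q/r$, in lowest terms. Here $q$ and $r$ are rough. If $r=1$, then $q<P$ and so $q=1$. Otherwise $r>P$, and at most $2K/P$ elements of $\cK$ are divisible by $r$. Separating the terms $n=k$, we get
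\[ \check R_K(x)=\phi(x/x_0)+O_N(P^{-1}\log P). \]
Hence, for $1\le x\le N$,
\[ \check Q_K(x)=\phi(x/x_0)+x^{-1}\phi\big(1/(xx_0)\big)+O_N(P^{-1}\log P). \]
The main term is $O_N(1)$. For large $K$ it vanishes when $|x-x_0|\ge\eps$, and at $x_0$ it equals $1$, or $2$ if $x_0=1$. This gives the assertions about $\check Q$, whatever the value of $J$.

\emph{The norm of $Q$.} Constants may now depend on $N$ and $P$. Let $1/N\le b\le N$ and $|t|\ge1$. We have $|\zeta(1/2-b+it)|\asymp|t|^b|\zeta(1/2+b+it)|$ and $K^2\asymp T$. So \eqref{eq:phi} gives
\[ |R_K(1/2\pm b+it)|^2\br{t}^{1-b}\ll\frac{|\zeta(1/2+b+it)A_\pm(t)|^2}{TK}\Big(\frac{\br{t}}T\Big)^{1\mp b}\min\Big(\frac{\br{t}}T,\frac T{\br{t}}\Big)^{2l}, \]
with $A_\pm$ as in Lemma~\ref{lem:twist}. The product of the last two factors is at most $\min(\br{t}/T,T/\br{t})^2$. On the rectangle $-N\le\sigma\le N+1$, $|t|\le1$, we have $R_K\ll1/T$ by \eqref{eq:phi} and the maximum principle. For $U\ge1$, Lemma~\ref{lem:twist} applied with $\max(2U,T)$ now yields
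\[ \int_{U\le\br{t}<2U}|Q_K(1/2+b+it)|^2\br{t}^{1-b}dt\ll\min(U/T,T/U). \]
The values $T_i$ belonging to $K=2^iK_0$ form a geometric progression. Therefore
\[ p_N(Q)^2\ll\frac1{J^2}\sum_{U=1,2,4,\dots}\Big(\sum_{i=1}^J\min(U/T_i,T_i/U)^{1/2}\Big)^2\ll\frac1J, \]
and it remains to take $J$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}(ii)}
Let $F_0$ be a multiple of $w(w-1)\zeta^*(w)$ with $p_1(F_0)=2$. Suppose that $F_{N-1}$ in $\mathcal X$ satisfies $\check F_{N-1}(\sqrt n)=0$ for $1\le n<N$. Let $Q^{(1)},\dots,Q^{(N)}$ be given by Lemma~\ref{lem:peak} for $x_0=\sqrt1,\dots,\sqrt N$. As $\eps\to0$, the matrix $(\check Q^{(j)}(\sqrt n))_{j,n\le N}$ is the identity plus $O(\eps)$. We can thus find
\[ F_N=F_{N-1}+\sum_{j\le N}\kappa_jQ^{(j)}\qquad\text{with}\quad\check F_N(\sqrt n)=0\quad\text{for }1\le n\le N, \]
where $\kappa_N=O(1)$ and $\kappa_j=O(\eps)$ for $j<N$. For small $\eps$ we get
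\[ p_N(F_N-F_{N-1})\le2^{-N},\qquad|\check F_N-\check F_{N-1}|\le2^{-N}\quad\text{on }[1,\sqrt{N-1}]. \]

For $F$ in $\mathcal X$, apply the three lines theorem to $((b+1)^2+z^2)^{(1-b)/4}f(z)$. It shows that the norm of $f$ in $\cH(b,(1-b)/2)$ is $O_b(p_N(F))$ whenever $1/N\le b\le N$. The functions $f_N$ corresponding to $F_N$ therefore converge in each of these spaces, and hence locally uniformly in $\CC$ and in $L^2(\RR)$. The limit $f$ is even and entire, vanishes at the zeta zeros, and is nonzero because $p_1(F)\ge1$. The even functions $\widehat f_N$ converge locally uniformly, so $\widehat f$ is continuous and vanishes at every $\xi_n$. Finally, $\cH(b,(1-b)/2)\subset\cH(b,a)$ when $2a+b\le1$. \qed

\section{Estimates for the Fourier coefficients of $G(\tau,s)$}\label{sec:coeff}

We now prove Proposition~\ref{prop:coeff}, using only \eqref{eq:G} and \eqref{eq:Gbd}. Because of the $\eps$ in the statement, we may assume that $\lambda>3/2$. We suppress $s$ from the notation, and let $\tau=x+iy$ with $|x|\le1$ and $0<y<1/2$.

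As in \cite{RV} and \cite[\S6.2]{BRS}, we carry $\tau$ to the fundamental domain and add up the errors from \eqref{eq:G}. The number of steps can be of order $1/y$. However, all but $O(\log(1/y))$ of them occur in runs near the cusps $\pm1$, and within a run the errors oscillate.

\subsection{Reduction to the fundamental domain}
Put $\tau_0:=\tau$. As long as $|\tau_j|<1$, let $\tau_{j+1}:=2m_j-1/\tau_j$, with the integer $m_j$ chosen so that $|\re\tau_{j+1}|\le1$. The heights $y_j:=\im\tau_j$ satisfy $y_{j+1}=y_j/|\tau_j|^2$, and the process stops at an index $J$ with $|\tau_J|\ge1$. Set
\[ g_j:=y_j^{1/4}|G(\tau_j)|,\qquad e_j:=y_j^{1/4}|\tau_j|^{-\lambda/2}. \]
If $J=0$, then $g_0\ll1$ by \eqref{eq:Gbd}, so assume $J\ge1$. Since $\Psi(\tau_j)\ll|\tau_j|^{-\lambda/2}$ for $j<J$, \eqref{eq:G} and \eqref{eq:Gbd} give
\begin{equation}\label{eq:step}
g_j\le g_{j+1}+O(e_j)\quad(j<J),\qquad g_J\ll y_J^{1/4}\le e_{J-1}.
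\end{equation}

Call $j$ \emph{slow} if $j\le J-2$ and $|\tau_j|^2>15/16$. The heights increase and $y_{J-1}<1$, so only $O(\log(1/y))$ indices are not slow. Hence there are only $O(\log(1/y))$ maximal runs of consecutive slow indices.

For $j\le J-2$ we have $|\tau_{j+1}|<1<|1/\tau_j|$, so $m_j\ne0$. Thus $\pm\re(1/\tau_j)\ge1$, where $\pm$ is the sign of $m_j$, and this implies $|\tau_j\mp1|^2\le1-|\tau_j|^2$. If $j$ is slow, it follows that $|\tau_j\mp1|<1/4$, that $m_j=\pm1$, and that $|\tau_{j+1}\mp1|<1/3$. In particular, the sign is constant along a run.

\subsection{Cancellation near the cusp}

\begin{lemma}\label{lem:run}
If all $j$ with $p\le j<q$ are slow, then $g_p\le g_q+O(1)$.
\end{lemma}

\begin{proof}
The function $\overline{G(-\bar\tau)}$ satisfies \eqref{eq:G} with $\bar s$ in place of $s$, so we may assume that the sign is $+$. The points $u_j:=1/(1-\tau_j)$ lie in the upper half-plane, and for $p\le j<q$ we have
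\[ u_{j+1}=u_j-1,\qquad\tau_j=u_{j+1}/u_j,\qquad\re u_j>0,\qquad|u_j|>4. \]
With principal square roots, \eqref{eq:G} becomes
\[ u_j^{-1/2}G(\tau_j)=h(u_j)+\nu\,u_{j+1}^{-1/2}G(\tau_{j+1}), \]
where $h(u):=u^{-1/2}\Psi(1-1/u)$ and $\nu:=-e^{\pi i/4}$. Iterating,
\[ u_p^{-1/2}G(\tau_p)=\sum_{p\le j<q}\nu^{j-p}h(u_j)+\nu^{q-p}u_q^{-1/2}G(\tau_q). \]
For $|u|\ge4$ in the upper half-plane, $h(u)\ll|u|^{-1/2}$ and $h'(u)\ll|u|^{-3/2}$. Since $\nu\ne1$, the partial sums of $\sum\nu^j$ are bounded. Summation by parts shows that the sum over $j$ is
\[ \ll|u_{q-1}|^{-1/2}+\int_0^\infty|u_{q-1}+v|^{-3/2}dv\ll|u_{q-1}|^{-1/2}. \]
Finally, $y_j=(\im u_p)/|u_j|^2$ for $p\le j\le q$. Multiplying by $(\im u_p)^{1/4}$, we get $g_p\le g_q+O(y_{q-1}^{1/4})$, and $y_{q-1}<1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coeff}}
We use Lemma~\ref{lem:run} on the maximal runs and \eqref{eq:step} at the other indices. Since $e_j\ll1$ when $1/2\le|\tau_j|<1$, we obtain
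\begin{equation}\label{eq:g0}
g_0\ll\log(1/y)\Big(1+\max_{j:\,|\tau_j|<1/2}e_j\Big).
\end{equation}

Let $\gamma_j$ be the composition of the first $j$ steps, so that $\tau_j=\gamma_j\tau$. We have $\gamma_0\infty=\infty$ and $\gamma_{j+1}\infty=2m_j-1/(\gamma_j\infty)$, with $m_j\neq0$ for $j\le J-2$. By induction, $|\gamma_j\infty|>1$ for $j<J$. Hence there is an integer matrix of determinant $1$, with $c>0$ and $|a/c|<1$, such that
\[ -\frac1{\tau_j}=\frac{a\tau+b}{c\tau+d}=\frac ac-\frac1{c(c\tau+d)}. \]
If $|\tau_j|<1/2$, this forces $c|c\tau+d|\le2|\tau_j|<1$, and in particular $|d|\le2c$. As $y_{j+1}=y/|c\tau+d|^2$, we find that
\[ e_j^2=y_{j+1}^{1/2}|\tau_j|^{1-\lambda}\ll y^{1/2}c^{1-2\lambda}|\tau+d/c|^{-\lambda}. \]
Inserting this in \eqref{eq:g0} gives
\[ |G(\tau)|^2\ll\log^2(1/y)\Big(y^{-1/2}+\sum_{c\ge1}\sum_{|d|\le2c}c^{1-2\lambda}|\tau+d/c|^{-\lambda}\Big). \]
We integrate over $|x|\le1$. The integral of $|\tau+d/c|^{-\lambda}$ is $O(y^{1-\lambda})$, and $\sum c^{2-2\lambda}$ converges because $\lambda>3/2$. By Parseval's identity,
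\[ \sum_{n\ge0}|\alpha_n(s)|^2e^{-2\pi ny}\ll y^{1-\lambda}\log^2(1/y). \]
Keeping only the terms with $n\le1/y$, we obtain the proposition. \qed

\end{document}
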